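\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cH}{\mathcal H}\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}\newcommand{\fl}{\mathfrak l}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Model reduction under forcing of arbitrary amplitude]{Exact Model Reduction for Damped Nonlinear Beams:\\ Forcing of Arbitrary Amplitude}
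\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct spectral submanifolds (SSMs) for a damped, periodically forced Rayleigh beam on a nonlinear foundation, assuming neither weak forcing nor non-resonance. For typical forcing profiles and all but countably many amplitudes, every response with the period of the forcing is hyperbolic and analytically linearizable on its whole stable manifold. Every finite group of discrete, decaying Floquet modes then carries a unique analytic SSM. An example shows that the exceptional amplitudes cannot be removed and can accumulate, for an open set of profiles. For a prescribed load and a semisimple, internally non-resonant group of modes, we also give a necessary and sufficient condition for a unique analytic SSM.
\end{abstract}

\maketitle

\section{Introduction}

A reduced model of a vibrating structure is exact when it is the restriction of the equations of motion to an invariant manifold. Shaw and Pierre \cite{SP} proposed to use manifolds tangent to modal subspaces. There are many of these, and Haller and Ponsioen \cite{HP} singled out the smoothest one, the spectral submanifold (SSM). Under non-resonance conditions, its existence and uniqueness follow from the work of Cabr\'e, Fontich and de la Llave \cite{CFL}.

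Kogelbauer and Haller \cite{KH} carried this construction over to a continuum, a Rayleigh beam on a nonlinear foundation. Their main result \cite[Theorem 4.3]{KH} gives a local, unique, analytic slow SSM along the small periodic response. It requires sufficiently weak forcing, four inequalities between the parameters, and non-resonance of the unforced eigenvalues.

More recently, Buza and Haller \cite{BH} obtained slow manifolds for a much wider class of damping models. Their theorem applies along any periodic solution with a spectral gap, but the manifolds are only finitely smooth and are not claimed to be unique. For finite-dimensional maps with resonances, Kogelbauer and de la Llave \cite{KL} construct invariant manifolds of finite smoothness. To our knowledge, all results that give a unique analytic SSM for a forced beam take non-resonance as a hypothesis. Under strong forcing, this hypothesis concerns the Floquet spectrum of an unknown solution, and it cannot be read off from the parameters.

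In the present paper, we prove that the forcing itself removes the resonances. For a typical forcing profile and all but countably many amplitudes, all responses with the period of the forcing are non-resonant at once, including those on isolated branches. This holds even if the unforced beam is resonant. We thus obtain the conclusions of \cite{KH} without smallness, non-resonance or the four inequalities, on global manifolds with linear reduced dynamics (Theorem \ref{main}). The corresponding statement for all amplitudes is false, and ``countable'' cannot be replaced by ``locally finite'' (Proposition \ref{sharp}). For a prescribed load, Theorem \ref{crit} gives an exact criterion in which only eigenvalues matter, whereas \cite{CFL} also excludes resonances with the essential spectrum.

The difficulty is that a change of load alters the linearized equation only through a scalar potential, and cannot adjust the damping. We nevertheless show that the Floquet multipliers satisfy no persistent resonance relation. The proof uses Lie brackets and the positivity of the Green's function of the inertia operator. The use of brackets to study potential perturbations of a monodromy comes from work on finite-dimensional Hamiltonian systems by Rifford and Ruggiero \cite{RR} and Lazrag, Rifford and Ruggiero \cite{LRR}. Generic non-resonance is known for the self-adjoint Laplace and Stokes operators \cite{PS,CKL}, and its consequences for finite-dimensional sinks are studied in \cite{KHR}. Our treatment of degenerate responses follows the usual Sard--Smale scheme, cf.\ Joly \cite{Joly}. The passage from non-resonance to manifolds is the method of Poincar\'e and of \cite{CFL}, extended to basins of attraction as in \cite{LM,KR}.

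\section{The Mechanical Model}

We consider the hinged beam of \cite{KH},
\begin{equation}\label{beam}
\begin{cases}
u_{tt}-\mu u_{ttxx}=-\alpha u_{xxxx}+\beta u_{txx}-\gamma u-\delta u_t+f(u)+\eps h(x,t),\\
u=u_{xx}=0\quad\text{at }x=0,\pi .
\end{cases}
\end{equation}
Here $\alpha$ is the bending stiffness and $\mu$ the rotary inertia. The constants $\beta$ and $\delta$ measure internal and external damping, and $-\gamma u+f(u)$ is the force exerted by the foundation. We call $h$ the \emph{profile}, $\eps\in\mathbb R$ the \emph{amplitude} and $\eps h$ the \emph{load}. The following assumptions are in force throughout.

\begin{assumption}
The parameters satisfy $\alpha,\beta,\mu>0$ and $\gamma,\delta\ge0$.
\end{assumption}

\begin{assumption}
The function $f:\mathbb R\to\mathbb R$ is real analytic and not identically zero. It satisfies $f(0)=f'(0)=0$ and $F(s):=\int_0^sf\le0$ for all $s$.
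\end{assumption}

\begin{assumption}
For a fixed $T>0$, the profile belongs to $\cY:=C(S_T,L^2(0,\pi))$, where $S_T=\mathbb R/T\mathbb Z$.
\end{assumption}

\begin{remark}
Apart from $f\not\equiv0$, these assumptions follow from those of \cite[Theorem 4.3]{KH}. The linear beam has to be excluded, because no load can change its resonances. Overdamped modes and either sign of $\beta-\delta\mu$ are allowed.
\end{remark}

\section{Notation and Basic Definitions}

The operators
\[
\cM=1-\mu\partial_x^2,\qquad \cD=\delta-\beta\partial_x^2,\qquad \cK=\alpha\partial_x^4+\gamma
\]
are diagonal in the basis $e_n=\sqrt{2/\pi}\sin nx$. Let $H^s$ be the space of sine series with norm $\|\cM^{s/2}\cdot\|_{L^2}$. Thus $H^1$ and $H^2$ are the usual Sobolev spaces with zero boundary values. We put
\[
\cH^s=H^{s+1}\times H^s,\qquad \cH=\cH^0 .
\]
Spaces are complexified whenever spectra are discussed. The bracket $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing, and $[X,Y]=XY-YX$.

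A \emph{trigonometric polynomial} is a real linear combination of the monomials $\sin nx\cos k\omega t$ and $\sin nx\sin k\omega t$, where $\omega=2\pi/T$. These polynomials are dense in $\cY$. They are also dense in the space $\cU$ of continuous real functions on $[0,\pi]\times S_T$ that vanish at $x=0,\pi$, with the supremum norm.

\begin{definition}
A subset of $\cY$ is \emph{thin} if it is covered by countably many closed sets $Z$ with the following property. There is a finite-dimensional space $\cF\ne\{0\}$ of trigonometric polynomials, depending on $Z$, such that every translate of $\cF$ meets $Z$ in a Lebesgue null set.
\end{definition}

Each such $Z$ has empty interior, so thin sets are meagre. They are also shy, that is, null in the sense of \cite{HSY}. Both properties pass to any Banach space that embeds continuously in $\cY$ and contains the trigonometric polynomials. Our results therefore also hold for typical smoother profiles, for instance in $C^1(S_T,L^2)$.

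\section{Spectral Submanifolds}

Set $G=\frac12\cM^{-1}\cD$ and $\Lambda=\cM^{-1}\cK-G^2$. In the variables
\[
U=(\xi,\eta)=\big(\cM^{1/2}u,\ \cM^{1/2}(u_t+Gu)\big),
\]
equation \eqref{beam} reads
\begin{equation}\label{first}
U_t=AU+\begin{pmatrix}0\\ \cM^{-1/2}(f(u)+\eps h)\end{pmatrix},
\qquad A=\begin{pmatrix}-G&I\\-\Lambda&-G\end{pmatrix}.
\end{equation}
The condition $U\in\cH$ means that the energy is finite. The eigenvalues of $G$ are
\begin{equation}\label{gn}
g_n=\frac{\beta}{2\mu}-\frac{\beta-\delta\mu}{2\mu(1+\mu n^2)}.
\end{equation}

The Poincar\'e map $P=P_{\eps h}:U(0)\mapsto U(T)$ is an analytic diffeomorphism of $\cH$ (Lemma \ref{flow}). A \emph{response} is a fixed point $U_*$ of $P$, or equivalently a $T$-periodic solution. If $sf(s)$ is bounded above, as for $f(s)=-\kappa s^3$ with $\kappa>0$, every load has a response (Proposition \ref{exist}). Put
\[
L=DP(U_*),\qquad r=e^{-\beta T/(2\mu)}<1 .
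\]
Away from the circle $|\zeta|=r$, the spectrum $\sigma(L)$ consists of isolated eigenvalues of finite multiplicity (Lemma \ref{spec}). We call these the \emph{discrete multipliers}.

A \emph{stable spectral subspace} $\cE$ is the real generalized eigenspace of a finite, nonempty set $\Sigma$ of discrete multipliers that lies in the open unit disc and is closed under conjugation. The slow subspaces of \cite{KH} are of this form. Its \emph{spectral quotient} is
\begin{equation}\label{quot}
q(\cE)=\Big\lfloor\frac{\log m}{\log a}\Big\rfloor,\qquad
a=\max_{\rho\in\Sigma}|\rho|,\quad m=\min_{\zeta\in\sigma(L)\setminus\Sigma}|\zeta| .
\end{equation}
A \emph{product from $\Sigma$} means a product of two or more elements of $\Sigma$, with repetitions allowed.

\begin{definition}
The subspace $\cE$ \emph{has a unique analytic SSM} if
\begin{enumerate}
\item there is an analytic manifold through $U_*$, with tangent space $\cE$, that is locally invariant under $P$;
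\item every locally invariant $C^{q(\cE)+1}$ manifold through $U_*$ with tangent space $\cE$ coincides with it near $U_*$.
\end{enumerate}
\end{definition}

Transporting this manifold with the flow gives a $T$-periodic invariant manifold of \eqref{beam}. Our main result is the following.

\begin{theorem}\label{main}
There is a thin set $\cT\subset\cY$ with the following property. For every profile $h\notin\cT$ and all but countably many $\eps\in\mathbb R$, every response $U_*$ of \eqref{beam} satisfies:
\begin{enumerate}[\upshape(i)]
\item The spectrum of $L$ does not meet the unit circle, and
\[
|\zeta_0|\ne|\zeta_1\cdots\zeta_k|\qquad\text{for all }k\ge2\text{ and }\zeta_0,\dots,\zeta_k\in\sigma(L).
\]
\item Let $\cE^s$ be the full stable subspace of $L$. There is an injective analytic immersion $K:\cE^s\to\cH$ onto the stable set $\{U:P^n(U)\to U_*\}$ such that
\[
K(z)=U_*+z+O(|z|^2),\qquad P\circ K=K\circ L .
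\]
If $\cE^s=\cH$, then $K$ is an analytic diffeomorphism from $\cH$ onto the basin of attraction of $U_*$.
\item Every stable spectral subspace $\cE$ has a unique analytic SSM. It is parametrized globally by $K|_\cE$, and its reduced dynamics are $z\mapsto Lz$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{end} of Appendix III.
\end{proof}

\begin{remark}
Suppose that $\cE^s=\cH$, and let $\PP$ be the spectral projection onto $\cE$. By (ii), the orbit of any point $K(z)$ of the basin approaches the orbit of $K(\PP z)$ on the SSM. The distance is $O(\theta^n)$ for every $\theta>\max\{|\zeta|:\zeta\in\sigma(L)\setminus\Sigma\}$. A slow SSM therefore captures the asymptotics of the whole basin.
\end{remark}

For a prescribed load, there is an exact criterion.

\begin{theorem}\label{crit}
Let $\beta\ne\delta\mu$, and let $\cE$ be a stable spectral subspace at any response to any load. Suppose that $L|_\cE$ is diagonalizable and that no product from $\Sigma$ belongs to $\Sigma$.
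\begin{enumerate}[\upshape(i)]
\item If no product from $\Sigma$ is an eigenvalue of $L$, then $\cE$ has a unique analytic SSM, and the dynamics on it are analytically conjugate to $L|_\cE$.
\item Otherwise, there are either no or infinitely many germs of analytic invariant manifolds with tangent space $\cE$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{given} of Appendix II.
\end{proof}

The two hypotheses on $\cE$ are automatic for a single mode, that is, a simple real multiplier or a simple conjugate pair. In (i), products from $\Sigma$ may lie in the essential spectrum. Products on the circle $|\zeta|=r$ already occur in the examples of \cite{KH}, where $\beta=4\delta\mu/(1-3\mu)$ and hence $e^{-4g_1T}=r$.

\subsection{An example with weak forcing}

For small $\eps$, the implicit function theorem gives a unique small response, analytic in $\eps$. A stable spectral subspace $\cE_0$ of $e^{TA}$, with multipliers $\Sigma_0$, continues to a stable spectral subspace $\cE_\eps$ at this response. In this setting, resonances between the unforced eigenvalues do no harm.

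\begin{proposition}\label{weak}
Suppose that no product from $\Sigma_0$ has modulus $r$. If $h\notin\cT$, then $\cE_\eps$ has a unique analytic SSM for every sufficiently small $\eps\ne0$.
\end{proposition}
\begin{proof}
See Section \ref{end} of Appendix III.
\end{proof}

\subsection{An example with strong forcing}

We now show that the exceptional amplitudes in Theorem \ref{main} do occur. Take any $T>0$ and
\begin{equation}\label{ex}
\alpha=\beta=\gamma=\mu=1,\qquad \delta=\tfrac12,\qquad f(s)=-\tfrac1{10}s^3e^{4-s^2}.
\end{equation}
These data satisfy all assumptions of \cite[Theorem 4.3]{KH}. The spectral quotient there equals $1$, so the non-resonance condition is empty.

\begin{proposition}\label{sharp}
For the beam \eqref{ex}, there is a nonempty open set of profiles with the following property. For infinitely many amplitudes in a bounded interval, there is an asymptotically stable response whose slowest mode does not have a unique analytic SSM.
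\end{proposition}

\begin{proof}
We construct a fold of responses. Note that $f(2)=-\frac45$, $f'(2)=2$ and $f''(2)=-\frac{14}5$. Consider first the linear equation
\begin{equation}\label{const}
\cM w_{tt}+\cD w_t+\cK w=2w .
\end{equation}
Its exponents solve $\lambda^2+2g_n\lambda+n^2-1=0$. For $n=1$, they are $0$ and $-\frac34$. For $n\ge2$, their real parts lie in $(-\frac12,-\frac9{20}]$. Thus $1$ and $e^{-3T/4}$ are simple discrete multipliers.

Choose $\chi_j\in C_c^\infty(0,\pi)$ with $0\le\chi_j\le1$ and $\chi_j\to1$ in $L^2$. The lowest eigenvalue of $\cK-f'(s\chi_j)$ tends to $2-f'(s)$, which changes sign at $s=2$. Hence it vanishes at some $s_j\to2$, with an eigenfunction $\phi_j\to e_1$ uniformly. Fix a large $j$ and put
\[
u_0=s_j\chi_j,\qquad \phi=\phi_j,\qquad h_0=\cK u_0-f(u_0).
\]
Then $u_0$ is a static response to $h_0$. By \eqref{Bbound} below, its monodromy is close in norm to that of \eqref{const}. It therefore has a simple multiplier $\rho_1=1$ and a simple real multiplier $\rho_2$ near $e^{-3T/4}$. Apart from $\rho_1$, its spectrum lies in the open unit disc. The values of $f,f',f''$ at $2$ also give
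\[
\langle h_0,\phi\rangle=\langle u_0f'(u_0)-f(u_0),\phi\rangle\ne0,\qquad
\langle f''(u_0),\phi^3\rangle\ne0 .
\]

The functional $\ell=\langle\phi,\cM w_t+\cD w\rangle$ is conserved by the equation linearized at $u_0$. Its kernel is thus the range of $L-I$, and $\ell(\partial_\eps P)=T\langle h_0,\phi\rangle\ne0$. By the implicit function theorem, the responses near $(u,\eps)=(u_0,1)$ form an analytic curve $(u(\tau),\eps(\tau))$, which depends analytically on the profile $h$ near $h_0$. For $h=h_0$, its tangent at $\tau=0$ is $(\phi,0)$, and formula \eqref{var} below gives
\[
\rho_1'(0)=T\,\frac{\langle f''(u_0),\phi^3\rangle}{\langle\phi,\cD\phi\rangle}\ne0 .
\]

For every $h$ near $h_0$, the function $\rho_1-1$ therefore has a simple zero $\tau_h$. On one side of $\tau_h$, the response is asymptotically stable, and $\log\rho_2/\log\rho_1\to+\infty$ as $\tau\to\tau_h$. For each large integer $k$, we then have $\rho_1^k=\rho_2$ at a point $\tau_k\ne\tau_h$, with $\tau_k\to\tau_h$. At these points, Theorem \ref{crit}(ii) applies to the eigenline of $\rho_1$.

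Finally, $\eps(\tau)$ is not constant, since otherwise the tangent of the curve would lie in $\ker(L-I)$ for all $\tau$. By analyticity, $\eps(\tau_k)$ takes infinitely many values.
\end{proof}

\subsection{Conclusion}

For typical profiles, exact reduction of the forced Rayleigh beam needs neither weak forcing nor a non-resonance assumption. It can fail only at countably many amplitudes, and such failures can accumulate at a fold of the response curve.

Theorem \ref{main} does not decide whether a particular profile, such as $\sin x\cos\omega t$, is typical. For a prescribed load, one has to check the condition of Theorem \ref{crit}. As in \cite{KH}, we have not treated subharmonic responses or subspaces that mix growing and decaying modes.

\section{Appendix I: Well-posedness and Periodic Responses}

In the appendices, we absorb $\eps$ into $h$ until Section \ref{end}.

\subsection{The linearized equation}

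The operator $A$ is a direct sum of $2\times2$ blocks, whose eigenvalues have negative real parts. For large $n$, the eigenvalue $\Lambda_n$ of $\Lambda$ is comparable to $n^2$. The $n$-th block of $e^{tA}$ is then $e^{-g_nt}$ times a rotation for the norm $(\Lambda_n|\xi_n|^2+|\eta_n|^2)^{1/2}$. Hence, on each $\cH^s$, the operators $e^{tA}$ form a strongly continuous group and $I-e^{TA}$ is invertible.

For an operator $S$ and a function $W$, write
\[
B[S]=\begin{pmatrix}0&0\\S&0\end{pmatrix},\qquad S_W=\cM^{-1/2}W\cM^{-1/2},\qquad B_W=B[S_W].
\]
Since $H^2\subset L^\infty$, we have
\begin{equation}\label{Bbound}
\|B_W\|_{\cH\to\cH^1}\le C\|W\|_{L^2}.
\end{equation}
For any $u\in\cU$, define $\Psi_u(t)$ and $L(u)$ by
\[
\dot\Psi_u=(A+B_{f'(u(t))})\Psi_u,\qquad \Psi_u(0)=I,\qquad L(u)=\Psi_u(T).
\]
By \eqref{Bbound} and the Dyson series, $\Psi_u(t)$ and its inverse depend analytically on $f'(u)\in L^1(0,T;L^2)$, in operator norm. In particular, they depend analytically on $u\in\cU$. If $u$ is a response, then $L(u)=DP(U_*)$.

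\begin{lemma}\label{spec}
The operator $L(u)$ is invertible. For $|\zeta|\ne r$, the operator $\zeta-L(u)$ is Fredholm of index zero. The spectrum off the circle $|\zeta|=r$ consists of isolated eigenvalues of finite algebraic multiplicity.
\end{lemma}
\begin{proof}
The linear equation can be solved backward in time, which gives invertibility. By Duhamel's formula, $L(u)-e^{TA}$ is bounded from $\cH$ to $\cH^1$, hence compact on $\cH$. Since $e^{-g_nT}\to r$, the operator $L(u)/r$ is a compact perturbation of an operator that is unitary for an equivalent norm. Now apply the analytic Fredholm theorem inside and outside the circle, noting that $\zeta-L(u)$ is invertible for $\zeta=0$ and for large $\zeta$.
\end{proof}

\subsection{The full equation}

\begin{lemma}\label{flow}
The map $P_h$ is a diffeomorphism of $\cH$, and $P_h(U)$ is analytic in $(U,h)\in\cH\times\cY$. Moreover:
\begin{enumerate}[\upshape(a)]
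\item The map $(U,h)\mapsto P_h(U)-e^{TA}U$ sends bounded sets to bounded subsets of $\cH^1$.
\item At a response $U_*$, the map $U\mapsto P_h(U_*+U)-U_*-e^{TA}U$ is analytic from $\cH$ to $\cH^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Sobolev space $W^{2,2}(0,\pi)$ is a Banach algebra and $f(0)=0$. Hence $u\mapsto f(u)$ is analytic on $H^2$, and it is Lipschitz on bounded sets. Unique local mild solutions exist in both time directions by contraction. The energy
\[
E=\tfrac12\langle\cM u_t,u_t\rangle+\tfrac12\langle\cK u,u\rangle-\int_0^\pi F(u)\,dx\ \ge\ c\|U\|^2
\]
satisfies
\begin{equation}\label{energy}
\dot E=-\langle\cD u_t,u_t\rangle+\langle h,u_t\rangle ,
\end{equation}
as one sees by summing the integrated identities for the individual modes. Since $\cD\le C\cM$, we get $|\dot E|\le C(E+\|h\|^2)$. Solutions are therefore global, and they are bounded on bounded time intervals for bounded data.

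Analytic dependence follows from the implicit function theorem applied to Duhamel's formula, whose linearization is an invertible Volterra equation. The same formula gives (a), because $f(u)+h$ is bounded in $L^2$. It gives (b) because $h$ cancels and $\cM^{-1/2}$ maps $H^2$ to $H^3$.
\end{proof}

\subsection{Fixed points of the Poincar\'e map}

Responses are the solutions of
\begin{equation}\label{fix}
U=(I-e^{TA})^{-1}\big(P_h(U)-e^{TA}U\big).
\end{equation}
By Lemma \ref{flow}(a), the right-hand side is a compact map of $(U,h)$.

\begin{proposition}\label{exist}
If $sf(s)$ is bounded above, then every load has a response.
\end{proposition}
\begin{proof}
Replace $(f,h)$ by $(\theta f,\theta h)$, with $0\le\theta\le1$, and let $u$ be a response. Integrating \eqref{energy} over a period and using $\cD\ge c\cM$ bounds $\int_0^T\langle\cM u_t,u_t\rangle\,dt$. Testing the equation with $u$ gives
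\[
\int_0^T\langle\cK u,u\rangle\,dt=\int_0^T\big(\langle\cM u_t,u_t\rangle+\theta\langle f(u)+h,u\rangle\big)\,dt ,
\]
so the left-hand side is bounded as well. Thus $\|U(t)\|\le C$ at some time, and by the energy estimate at all times, uniformly in $\theta$. The right-hand side of \eqref{fix} vanishes for $\theta=0$, so the Leray--Schauder theorem applies.
\end{proof}

\begin{lemma}\label{dense}
At any response, the derivative $D_hP$ maps the trigonometric polynomials onto a dense subspace of $\cH$.
\end{lemma}
\begin{proof}
Let a functional $\ell$ annihilate the image, and put $\ell_t=\ell\circ L\Psi_u(t)^{-1}$. Then $\int_0^T\ell_t(0,\cM^{-1/2}w(t))\,dt=0$ for all trigonometric polynomials $w$. Hence $\ell_t(0,e_n)=0$ for all $t$ and $n$. Differentiation in $t$ gives $\ell_t(e_n,-g_ne_n)=0$. Thus $\ell_t=0$, and so $\ell=0$.
\end{proof}

\section{Appendix II: Existence and Uniqueness of Spectral Submanifolds}

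We translate the response to the origin. The first two lemmas are versions of classical arguments, cf.\ \cite{CFL}. We prove them in the form that we need.

\begin{lemma}\label{poin}
Let $P$ be an analytic map near the origin of a Banach space, with $P(0)=0$ and $L=DP(0)$ invertible. Let $\cE$ be a closed invariant subspace on which $L$ has spectral radius less than one.
\begin{enumerate}[\upshape(a)]
\item Every formal series $K(z)=z+\sum_{k\ge2}K_k(z)$ on $\cE$ that solves $P\circ K=K\circ L$ converges near zero.
\item Such a series exists if no product of two or more points of $\sigma(L|_\cE)$ lies in $\sigma(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Here $K_k$ is a bounded homogeneous polynomial of degree $k$. The equation at order $k$ is
\begin{equation}\label{hom}
K_k(Lz)-LK_k(z)=Y_k(z),
\end{equation}
where $Y_k$ is the part of degree $k$ of $(P-L)\circ K$. It involves only terms of $K$ of lower degree.

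(b) On $k$-linear maps, the operator $Q\mapsto L^{-1}Q(L\cdot,\dots,L\cdot)$ is a product of $k+1$ commuting operators. Its spectrum therefore lies in the product set $\sigma(L)^{-1}\sigma(L|_\cE)^k$, which does not contain $1$. So \eqref{hom} is uniquely solvable.

(a) Choose an equivalent norm on $\cE$ with $\|L|_\cE\|\le a<1$. On a small complex ball, $P^{-1}$ has Lipschitz constant $C=2\|L^{-1}\|$. Fix $l\ge2$ with $Ca^l\le\frac12$, and let $K^{\le}$ be the series truncated at degree $l$. On a small complex ball,
\[
|P^{-1}(K^\le(Lz))-K^\le(z)|\le\tfrac12|z|^l .
\]
Hence $\tilde K\mapsto P^{-1}\circ\tilde K\circ L$ preserves the set of holomorphic maps with $|\tilde K-K^\le|\le|z|^l$. It halves distances in the supremum norm with weight $|z|^{-l}$. Its fixed point agrees with the series below degree $l$. It also agrees in all degrees $k\ge l$, because $\|L^{-1}\|a^k<1$ makes the solution of \eqref{hom} unique.
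\end{proof}

\begin{lemma}\label{uniq}
Let $\cE$ be a stable spectral subspace such that no product from $\Sigma$ is an eigenvalue of $L$. Then any two locally invariant $C^{q(\cE)+1}$ manifolds with tangent space $\cE$ coincide near the response.
\end{lemma}
\begin{proof}
Put $l=q(\cE)+1$, so that $a^l<m$ in \eqref{quot}. Write the manifolds as graphs of maps $w,\tilde w$ from $\cE$ to the complementary spectral subspace $\cE'$, and put $d=w-\tilde w$. Let $z_1=Lz+O(|z|^2)$ be the $\cE$-component of $P(z+w(z))$. We have
\[
P(z+w(z))-P(z+\tilde w(z))=Ld(z)+O(|z||d(z)|).
\]
The $\cE$-component of this difference is $O(|z||d(z)|)$. Since both graphs are invariant and $\tilde w$ is Lipschitz,
\begin{equation}\label{diff}
d(z_1)=Ld(z)+O(|z||d(z)|).
\end{equation}

Suppose that $d$ has a first nonzero Taylor term $d_k$, with $2\le k\le l$. Then $d_k(Lz)=Ld_k(z)$. Thus $d_k$ is a nonzero linear map intertwining the $k$-th symmetric power of $L|_\cE$ with $L$. Its range contains an eigenvector of $L$ whose eigenvalue is a product from $\Sigma$, which is excluded. Therefore $d=O(|z|^l)$.

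Choose $a<a'<1$ and $m'<m$ with $a'^l<m'$. In adapted norms and for small $z$, we have $|z_1|\le a'|z|$, and \eqref{diff} gives $|d(z_1)|\ge m'|d(z)|$. Iteration yields $|d(z)|\le C(a'^l/m')^n\to0$.
\end{proof}

\subsection{The case of a non-resonant response}

\begin{lemma}\label{global}
In Theorem \ref{main}, property {\upshape(i)} implies {\upshape(ii)} and {\upshape(iii)}.
\end{lemma}
\begin{proof}
Lemma \ref{poin} gives $K$ near zero in $\cE^s$. We extend it by $K(z)=P^{-n}K(L^nz)$, which is independent of $n$ for large $n$. The extension is an injective analytic immersion, because the local map is one and $P$ is a diffeomorphism.

The image of a small ball is a graph over a neighborhood of zero in $\cE^s$, and its orbits stay near the response and converge to it. By the stable manifold theorem, it agrees with the local stable manifold near the response. Every orbit that converges to the response thus enters this graph. This proves (ii). Lemma \ref{uniq} then gives (iii).
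\end{proof}

\subsection{The case of a prescribed load}\label{given}

On the circle $|\zeta|=r$, solving \eqref{hom} costs at most two derivatives, while the nonlinearity gains three.

\begin{lemma}\label{fred}
Let $\beta\ne\delta\mu$, and let $L$ be the monodromy of a response. If $\zeta$ is not an eigenvalue of $L$, then $(\zeta-L)X=Y$ has a unique solution $X\in\cH$ for every $Y\in\cH^2$.
\end{lemma}
\begin{proof}
By Lemma \ref{spec}, we may assume $|\zeta|=r$. By \eqref{gn}, we have $|e^{-g_nT}-r|\ge cn^{-2}$. For large $n$, the $n$-th block of $\zeta-e^{TA}$ therefore has an inverse of norm at most $Cn^2$. Let $L_0$ be $e^{TA}$ with the remaining finitely many blocks replaced by zero. Then $R=(\zeta-L_0)^{-1}$ is bounded from $\cH^{s+2}$ to $\cH^s$.

By Lemma \ref{flow}(b), $L-L_0$ is bounded from $\cH$ to $\cH^3$. Hence $R(L-L_0)$ is bounded from $\cH$ to $\cH^1$, and compact on $\cH$. Our equation is equivalent to
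\[
X-R(L-L_0)X=RY .
\]
The operator on the left is injective by hypothesis. It is invertible by the Fredholm alternative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
(i) Use eigencoordinates on $\cE$, with multipliers $\rho=(\rho_1,\dots,\rho_N)$. Equation \eqref{hom} splits into the equations $(\rho^s-L)K_s=Y_s$, one for each multi-index $s$ with $|s|\ge2$. By Lemma \ref{flow}(b), $Y_s\in\cH^3$ whenever the lower coefficients lie in $\cH$. Lemma \ref{fred} thus solves these equations recursively, and uniqueness makes the series real. Lemmas \ref{poin}(a) and \ref{uniq} complete the proof.

(ii) Suppose that an analytic invariant manifold exists. Applying Lemma \ref{poin} inside it, we obtain a parametrization with $P\circ K=K\circ L$. Since $L$ is invertible, there is a largest $k\ge2$ such that $LX=\rho^sX$ for some $X\ne0$ and $|s|=k$. As $\rho^s\notin\Sigma$, we have $X\in\cE'$. The real or imaginary part of $z^sX$ is a nonzero real polynomial $Q:\cE\to\cE'$ with $Q(Lz)=LQ(z)$.

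For any $\theta\in\mathbb R$, we may replace $K_k$ by $K_k+\theta Q$ in \eqref{hom}. By the maximality of $k$, all higher orders can then be solved as in (i), and the series converges. The resulting invariant graph differs from the original one by $\theta Q+O(|z|^{k+1})$. Different values of $\theta$ therefore give different germs.
\end{proof}

\section{Appendix III: Non-resonance for Typical Loads}

For a discrete multiplier $\rho$ of $L(u)$, we call $\nu=\rho/r$ a \emph{normalized multiplier}.

\begin{definition}\label{res}
A function $u\in\cU$ is \emph{resonant} if the multiplicative group generated by its normalized multipliers contains $r^l$ for some integer $l\ne0$.
\end{definition}

\begin{lemma}\label{impl}
A response that is not resonant satisfies Theorem \ref{main}{\upshape(i)}.
\end{lemma}
\begin{proof}
For $\zeta\in\sigma(L)$, the number $|\zeta|^2/r^2$ is either $1$ or of the form $\nu\bar\nu$, so it lies in the group. A relation $|\zeta_0|=|\zeta_1\cdots\zeta_k|$ would put $r^{2k-2}$ in the group, and $|\zeta_0|=1$ would put $r^{-2}$ in it.
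\end{proof}

\subsection{Relations between Floquet multipliers}

The next proposition is the main step of the paper. It shows that a resonance cannot persist on an open subset of $\cU$.

\begin{proposition}\label{key}
Let $O\subset\cU$ be an open ball. Take finitely many disjoint closed discs that do not meet $|\zeta|=r$. Suppose that, for every $u\in O$, the $i$-th disc contains exactly one point $\rho_i(u)$ of $\sigma(L(u))$, lying in its interior. Let $c_i$ be integers. If $\prod_i(\rho_i(u)/r)^{c_i}$ is constant on $O$, then it equals $1$.
\end{proposition}

\begin{proof}
The Riesz projections $\PP_i(u)$ of the discs are analytic in $u$ and have constant ranks $n_i$. The multipliers $\rho_i=\tr(L\PP_i)/n_i$ are analytic too. We take the logarithmic derivative of $\rho_i^{n_i}=\det(I-\PP_i+L\PP_i)$ in a direction $w\in\cU$. The derivative of $\PP_i$ is off-diagonal with respect to $\PP_i$, so it does not contribute to the trace. We obtain
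\begin{equation}\label{var}
n_i\frac{\partial_w\rho_i}{\rho_i}=\tr(\PP_iL^{-1}\partial_wL)
=\int_0^T\tr\big(\Psi_u(t)\PP_i\Psi_u(t)^{-1}B_{f''(u(t))w(t)}\big)\,dt .
\end{equation}
Define the finite-rank operators
\[
\Pi_u(t)=\Psi_u(t)\Big(\sum_i\frac{c_i}{n_i}\PP_i(u)\Big)\Psi_u(t)^{-1}.
\]
Let $\fg$ be the vector space of bounded operators $X$ on $\cH$ such that
\[
\tr(\Pi_u(t)X)=0\qquad\text{for all }u\in O,\ t\in[0,T].
\]
We will show that $\fg$ is large.

For an operator $Z$ of finite rank, let $Z_{12}$ be its upper right block in the variables $(\xi,\eta)$. Let $\kappa_Z(x,y)$ be the integral kernel of $\cM^{-1/2}Z_{12}\cM^{-1/2}$. Since $H^1\subset C[0,\pi]$, this kernel is continuous and $\sup|\kappa_Z|\le C\|Z\|$. We have $\tr(ZB[S])=\tr(Z_{12}S)$, and in particular
\begin{equation}\label{kern}
\tr(ZB_W)=\int_0^\pi\kappa_Z(x,x)W(x)\,dx .
\end{equation}

\emph{Step 1: $B_W\in\fg$ for every continuous $W$.}
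By the hypothesis and \eqref{var},
\[
\int_0^T\tr\big(\Pi_u(t)B_{f''(u(t))w(t)}\big)\,dt=0\qquad\text{for all }w\in\cU .
\]
The integrand is continuous in $t$. Localizing $w$ in time and using \eqref{kern}, we find
\[
f''(u(x,t))\,\kappa_{\Pi_u(t)}(x,x)=0 .
\]
Fix $t$ and $x\in(0,\pi)$. The zeros of $f''$ are isolated, so the first factor is nonzero for a dense set of $u\in O$. The second factor is continuous in $u$, and hence vanishes on all of $O$. The claim follows from \eqref{kern}.

\emph{Step 2: brackets.}
Call $X$ \emph{regular} if it is bounded on $\cH$ and on $\cH^1$, and $[X,A]$ extends to a bounded operator on $\cH$. We claim that, for every continuous $W$,
\begin{equation}\label{br}
X\in\fg\text{ regular}\quad\Longrightarrow\quad[X,A]\in\fg\ \text{ and }\ [X,B_W]\in\fg .
\end{equation}
For regular $X$, the family $\Psi_u(t)^{-1}X\Psi_u(t)$ is strongly $C^1$. Differentiating $\tr(\Pi_u(t)X)=0$ gives, at every $t$,
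\begin{equation}\label{dt}
\tr\big(\Pi_u(t)[X,A+B_{f'(u(t))}]\big)=0 .
\end{equation}
Fix $u$ and $t$, and let $w(x)$ be a small continuous function vanishing at $0$ and $\pi$. Choose $\chi_j\in C(S_T,[0,1])$ with $\chi_j(t)=1$ and $\int\chi_j\to0$. Then $u_j=u+\chi_jw$ lies in $O$, and $f'(u_j)\to f'(u)$ in $L^1(0,T;L^2)$. Hence $\Pi_{u_j}(t)\to\Pi_u(t)$ in norm, with bounded rank. Applying \eqref{dt} to $u_j$ and passing to the limit, we get
\[
\tr\big(\Pi_u(t)[X,A+B_{f'(u(t)+w)}]\big)=0 .
\]
Differentiation in $w$ yields $\tr([\Pi_u(t),X]B_{f''(u(t))w})=0$. The argument of Step 1, applied to $[\Pi_u(t),X]$, shows that $[X,B_W]\in\fg$ for all $W$. Then \eqref{dt} gives $[X,A]\in\fg$.

\emph{Step 3: from potentials to symmetric matrices.}
Let $W,W'$ be cosine polynomials in $x$. Multiplication by them is given by banded matrices in the basis $e_n$. Thus $B_W$ maps $\cH^s$ to $\cH^{s+3}$ for all $s$, while $A$ maps $\cH^s$ to $\cH^{s-1}$. So $B_W$ and $[A,B_W]$ are regular. Direct multiplication gives
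\begin{equation}\label{AB}
[A,B[S]]=\begin{pmatrix}S&0\\SG-GS&-S\end{pmatrix},
\end{equation}
and consequently
\[
C_{W,W'}:=[B_{W'},[A,B_W]]=B[S_WS_{W'}+S_{W'}S_W].
\]
By Step 1 and \eqref{br}, we have $C_{W,W'}\in\fg$.

The operator $\cM^{-1}$ has the symmetric kernel
\[
\Gamma(x,y)=\frac{\sinh(x/\sqrt\mu)\,\sinh((\pi-y)/\sqrt\mu)}{\sqrt\mu\,\sinh(\pi/\sqrt\mu)},\qquad x\le y,
\]
which is positive on $(0,\pi)^2$. For any $Z$ of finite rank,
\[
\tr(ZC_{W,W'})=\iint\big(\kappa_Z(x,y)+\kappa_Z(y,x)\big)\Gamma(x,y)W(x)W'(y)\,dx\,dy .
\]
If this vanishes for all cosine polynomials $W,W'$, then $\kappa_Z$ is antisymmetric. Call an operator a \emph{finite matrix} if it has only finitely many nonzero entries in the sine basis. For a finite symmetric matrix $S$, the operator $\cM^{1/2}S\cM^{1/2}$ has a symmetric kernel. Therefore
\begin{equation}\label{sym}
\begin{split}
&\tr(ZC_{W,W'})=0\ \text{ for all }W,W'\\
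&\qquad\Longrightarrow\quad\tr(ZB[S])=0\ \text{ for all finite symmetric }S .
\end{split}
\end{equation}

\emph{Step 4: a Lie algebra inside $\fg$.}
Let $\fg_0$ be the space of finite matrices in $\fg$. Finite matrices are regular, and their brackets with banded matrices are finite. By \eqref{br}, the space $\fg_0$ is stable under brackets with $A$ and with $B_W$, for cosine polynomials $W$. By the Jacobi identity, it is stable under brackets with $C_{W,W'}$.

Let $S$ be finite and symmetric. Applying \eqref{sym} to $Z=\Pi_u(t)$ gives $B[S]\in\fg_0$. Applying it to $Z=[\Pi_u(t),X]$, with $X\in\fg_0$, gives $[X,B[S]]\in\fg_0$. Hence
\[
\fl=\{X\in\fg_0:[X,\fg_0]\subset\fg_0\}
\]
contains all these $B[S]$. By the Jacobi identity, $\fl$ is a Lie algebra and $[A,\fl]\subset\fl$.

Let $E_{mn}$ be the matrix units, and write $B^+[S]=\left(\begin{smallmatrix}0&S\\0&0\end{smallmatrix}\right)$. For $m\ne n$, we compute
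\begin{align*}
[A,B[E_{nn}]]&=\diag(E_{nn},-E_{nn}),\\
[A,\diag(E_{nn},-E_{nn})]&=-2B^+[E_{nn}]-2\Lambda_nB[E_{nn}],\\
[B^+[E_{mm}],B[E_{mn}+E_{nm}]]&=\diag(E_{mn},-E_{nm}),\\
[\diag(E_{mn},-E_{nm}),B^+[E_{nn}]]&=B^+[E_{mn}+E_{nm}].
\end{align*}
Thus $\fl$ contains every finite \emph{Hamiltonian} matrix, that is, every finite matrix $\left(\begin{smallmatrix}Q&S'\\S&-Q^{\mathsf T}\end{smallmatrix}\right)$ with $S,S'$ symmetric.

\emph{Step 5: the case $\beta\ne\delta\mu$.}
Put $\hat G=\diag(G,G)$. The bracket of $A+\hat G$ with a finite matrix equals the bracket of a finite truncation of $A+\hat G$ with it. Such a truncation is Hamiltonian, so $[\hat G,\fl]\subset\fl$.

We now group matrices into $2\times2$ blocks indexed by pairs of modes. For $m\ne n$, any block $X_{mn}$ in position $(m,n)$ can be completed to a Hamiltonian matrix $X=X_{mn}+X_{nm}$. Then
\[
[\hat G,X]=(g_m-g_n)(X_{mn}-X_{nm}).
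\]
Since $g_m\ne g_n$ by \eqref{gn}, we get $X_{mn}\in\fl$. These blocks generate all finite traceless matrices, which therefore lie in $\fg$. It follows that $\Pi_u(0)$ is a multiple of the identity. It has finite rank, so it is zero. Hence all $c_i$ vanish, and the product equals $1$.

\emph{Step 6: the case $\beta=\delta\mu$.}
Now $G=\frac\beta{2\mu}I$, so $N=L(u)/r$ preserves the non-degenerate bilinear form
\[
\varpi(U,U')=\int_0^\pi(\xi\eta'-\eta\xi')\,dx .
\]
Let $\PP_\nu$ be the Riesz projection of $N$ at $\nu$, for $|\nu|\ne1$. Integrating the identity $\varpi((z-N)^{-1}U,U')=\varpi(U,(z-N^{-1})^{-1}U')$ around $\nu$ gives
\[
\varpi(\PP_\nu U,U')=\varpi(U,\PP_{1/\nu}U').
\]
In particular, $\nu$ and $1/\nu$ have the same multiplicity.

If $U,U'$ involve finitely many modes, then $V\mapsto\varpi(U,V)U'+\varpi(U',V)U$ is a finite Hamiltonian matrix. Its trace against $\Pi=\Pi_u(0)$ vanishes by Step 4. This says that $\varpi(\Pi U,U')=\varpi(U,\Pi U')$. With $\nu_i=\rho_i/r$, we conclude that
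\[
\sum_i\frac{c_i}{n_i}\PP_{\nu_i}=\sum_i\frac{c_i}{n_i}\PP_{1/\nu_i}.
\]
So the $\nu_i$ with $c_i\ne0$ come in pairs $\nu\ne1/\nu$ with equal exponents. The product again equals $1$.
\end{proof}

\subsection{The set of resonant loads}

\begin{lemma}\label{delta}
The resonant functions form a countable union of sets $\{u\in O_j:\Delta_j(u)=0\}$. Here $O_j\subset\cU$ is open, and $\Delta_j:O_j\to\mathbb C$ is real analytic and vanishes on no nonempty open set.
\end{lemma}
\begin{proof}
Let $\Omega$ be a finite union of open discs with rational centers and radii, whose closures are disjoint and do not meet $|\zeta|=r$. The set of $u$ with $\sigma(L(u))\cap\partial\Omega=\emptyset$ is open, and it has countably many components. On a component $O$, list the multipliers in $\Omega$, with multiplicity, as $r\nu_1,\dots,r\nu_d$. Their power sums are traces of analytic families of finite rank. Hence all symmetric polynomials in $\nu_1,\dots,\nu_d$ are analytic on $O$. This applies to
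\[
\Delta=\prod_{i\in\{1,\dots,d\}^p}\ \prod_{j\in\{1,\dots,d\}^{p'}}
\big(\nu_{i_1}\cdots\nu_{i_p}-r^l\nu_{j_1}\cdots\nu_{j_{p'}}\big),
\]
for all integers $p,p'\ge0$ and $l\ne0$. There are countably many such pairs $(O,\Delta)$. By Definition \ref{res}, their zero sets together make up the resonant functions.

Suppose that $\Delta$ vanishes on a nonempty open set. Choose a point of this set at which the number of distinct multipliers in $\Omega$ is maximal. No multiplier splits near this point, so we are in the setting of Proposition \ref{key} on a small ball. There the factors of $\Delta$ are analytic, and one of them vanishes identically. A product of integer powers of the normalized multipliers is then constantly equal to $r^l\ne1$. This contradicts Proposition \ref{key}.
\end{proof}

\begin{proposition}\label{thin}
The set $\mathcal B\subset\cY$ of loads that have a resonant response is thin.
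\end{proposition}
\begin{proof}
Call a response \emph{degenerate} if $1\in\sigma(L)$.

\emph{Degenerate responses.} Let $\cF$ be the space of trigonometric polynomials of degree at most $n$, where $n\ge1$. Let $\mathcal N_\cF\subset\cH\times\cY$ be the open set on which
\[
(D_UP-I)\cH+D_hP\,\cF=\cH .
\]
By Lemmas \ref{spec} and \ref{dense}, every pair $(U,h)$ with $P_h(U)=U$ lies in one of these countably many sets. Let $Z_\cF$ be the set of loads $h$ that have a degenerate response $U$ with $(U,h)\in\mathcal N_\cF$.

For any $h_0\in\cY$, the set
\[
\{(U,w)\in\cH\times\cF:\ (U,h_0+w)\in\mathcal N_\cF,\ P_{h_0+w}(U)=U\}
\]
is a second countable smooth manifold of dimension $\dim\cF$, because $L-I$ has index zero. Degenerate responses are critical points of its projection to $\cF$. By Sard's theorem, $Z_\cF$ meets $h_0+\cF$ in a null set.

The degenerate pairs $(U,h)$ form a closed set. Those in $\mathcal N_\cF$ thus form a countable union of closed bounded sets. Each of these has a closed projection to $\cY$, by the compactness in \eqref{fix}. Hence $Z_\cF$ is thin.

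\emph{Non-degenerate responses.} By the implicit function theorem and separability, these lie on countably many analytic branches $h\mapsto u(h)\in\cU$ of non-degenerate responses, defined on balls in $\cY$. It suffices to show that each function $\varphi(h)=\Delta_j(u(h))$ has a thin zero set in its open domain.

Suppose that $\varphi$ vanishes near some $h_0$, and put $u_0=u(h_0)$. For a trigonometric polynomial $w$, the function $u_0+sw$ is a response to the load
\[
h_s=h_0+s(\cM w_{tt}+\cD w_t+\cK w)-f(u_0+sw)+f(u_0).
\]
For small $s$, local uniqueness gives $u(h_s)=u_0+sw$, and so $\Delta_j(u_0+sw)=0$. These directions $w$ are dense in $\cU$. Hence the Taylor series of $\Delta_j$ at $u_0$ vanishes, contrary to Lemma \ref{delta}.

So $\varphi$ has a nonzero Taylor series at every point. By density, at every point some iterated derivative of $\varphi$ along trigonometric monomials is nonzero. Taking one of minimal order, we see that each zero of $\varphi$ lies in a set
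\[
\{\psi=0,\ \partial_w\psi\ne0\},
\]
where $w$ is a monomial and $\psi$ is $\varphi$ or one of these derivatives. There are countably many such sets. Each is a countable union of closed sets, and meets every line in direction $w$ in a discrete set. Each is therefore thin.
\end{proof}

\subsection{The exceptional amplitudes}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{thin}, the set
\[
\cT=\bigcup_{\eps\in\mathbb Q\setminus\{0\}}\eps^{-1}\mathcal B
\]
is thin. Fix $h\notin\cT$. By Lemmas \ref{impl} and \ref{global}, it suffices to show that $\eps h\in\mathcal B$ for only countably many $\eps$.

Let $\mathcal S_j$ be the set of pairs $(U,\eps)$ with $P_{\eps h}(U)=U$ whose solution $u$ lies in $O_j$ and satisfies $\Delta_j(u)=0$. The map $(U,\eps)\mapsto u\in\cU$ extends analytically to all initial data: subtract $\frac tT(u(T)-u(0))$ from the solution on $[0,T]$. Since $L-I$ is Fredholm, Lyapunov--Schmidt reduction identifies $\mathcal S_j$, near each of its points, with the zero set of finitely many analytic functions of finitely many real variables.

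Such zero sets are locally connected \cite[\S2]{BM}. The separable metric space $\mathcal S_j$ therefore has countably many components. The projection of a component to the $\eps$-axis is connected. It contains no nonzero rational number, because $h\notin\cT$. Hence it is a single point. Taking the union over all components and all $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}]
Let $u_\eps$ be the small response, and let $\Sigma_\eps$ be the multipliers of $\cE_\eps$. For small $\eps$, only products from $\Sigma_\eps$ with a bounded number of factors can lie in $\sigma(L(u_\eps))$. The corresponding products from $\Sigma_0$ are finite in number and avoid $|\zeta|=r$. Choose $\Omega$ as in Lemma \ref{delta}, containing these products and $\Sigma_0$, with $\partial\Omega\cap\sigma(e^{TA})=\emptyset$.

If $\eps$ is small and a product from $\Sigma_\eps$ lies in the spectrum, we obtain a relation $\nu_0=r^{k-1}\nu_1\cdots\nu_k$ between normalized multipliers coming from $\Omega$, with $k\ge2$ bounded. Hence one of finitely many functions $\Delta_j(u_\eps)$ vanishes. These functions are analytic near $\eps=0$, and nonzero for rational $\eps\ne0$. They therefore have no zeros in a punctured neighborhood of $0$. Lemmas \ref{poin} and \ref{uniq} now give the unique analytic SSM.
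\end{proof}

\end{document}
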